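\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Short proofs for tracer diffusion at low temperature\\ in the East and $k$-zeros models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a tracer moving on the empty sites of a kinetically constrained spin model at equilibrium, with density $q$ of empty sites. Blondel [\textit{Ann. Appl. Probab.} \textbf{25} (2015) 1079--1107] proved that its diffusion coefficient $D$ is of order $q^{k+1}$ in the $k$-zeros model, and that $cq^2\gap\leq D\leq Cq^{-\alpha}\gap$ for some $\alpha$ in the East model. We give short and self-contained proofs of both results. The upper bound in the East model follows from one test function, built from a mean hitting time. It requires no estimate of energy barriers and no knowledge of the low temperature asymptotics of the gap. It also yields the explicit value $\alpha=2$.
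\end{abstract}

\section{Introduction}

In a kinetically constrained spin model (KCSM), each site of $\Z^d$ is empty or occupied. It is resampled at rate one, becoming empty with probability $q$, but only while suitable sites nearby are empty. For small $q$, that is, at low temperature, relaxation is very slow, and these processes serve as models of supercooled liquids. To probe them, one adds a tracer which walks between neighboring empty sites and has no effect on its environment.

The Stokes--Einstein relation suggests that the diffusion coefficient $D$ of the tracer should behave like the inverse relaxation time, which is the spectral gap of the environment. From simulations, \citet{JGC} predicted instead $D\sim q^2\sim\gap^{2/3}$ in the one-dimensional FA-1f model and $D\approx\gap^{0.73}$ in the East model. \citet{B} proved the first prediction, as the case $k=1$ of the estimate $D\asymp q^{k+1}$ for the $k$-zeros model. She disproved the second by showing that, for some unspecified $\alpha$,
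\begin{equation}\label{eq:blondel}
cq^2\gap\leq D\leq Cq^{-\alpha}\gap .
\end{equation}
\citet{BT} argued heuristically that the exponent should be at most two.

The difficult part of these results is the upper bound in \eqref{eq:blondel}. The only proof we know of, that of \citet{B}, estimates the relaxation time and the time needed to cross an energy barrier separately, and finds that they agree up to powers of $q$. It refines the bisection method of \citet{CMRT} and uses three results of \citet{CFM14}: a sharp bound on the relaxation time at length $1/q$, the construction of a matching bottleneck, and the absence of time scale separation at that length. The tracer is then confined by an induction on trajectories of distinguished zeros, and the correlations between its increments are summed.

We prove \eqref{eq:blondel}, with $\alpha=2$, without any of these steps. For the East model on $n$ sites, let $g(\eta)$ be the mean time needed to empty the leftmost site starting from $\eta$, divided by its maximum over $\eta$. The equation satisfied by mean hitting times, together with a coupling, shows that the Dirichlet form of $g$ is at most the gap on $n$ sites, whatever the value of that gap. Since $g$ vanishes when the origin is empty, products of translates of $1-g$ give a test function that cancels the jumps of the tracer in the variational formula for $D$. It only remains to see that the gap on about $6/q$ sites is at most eight times the gap on $\Z$.

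For the $k$-zeros model, the lower bound of \citet{B} goes through an auxiliary dynamics, in the manner of \citet{S90}. We replace it by a comparison of three conditional means. For the upper bound we truncate her test function, which removes the summation over cluster sizes.

Several ingredients come from earlier work, and we reprove each in the form we need. The variational formula is that of \citet{S90}, adapted to KCSM by \citet{B}, and rests on the time reversal argument of \citet{DFGW}. The proof of the lower bound in \eqref{eq:blondel} is Blondel's, slightly rewritten. The coupling, and its use to compare hitting and relaxation times, are in \citet{CFM14}. The comparison of gaps combines a standard coarse graining [\citet{CMRT}, \citet{CFM16}] with a special case of the constrained Poincar\'e inequality of \citet{MT}. Our contribution is the test function for the East model, with the resulting exponent, and the shortcuts for the $k$-zeros model.

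Sections~\ref{sec:models} and~\ref{sec:results} contain the definitions and the statements. The variational formula is derived in Section~\ref{sec:var}. We apply it to the $k$-zeros model in Section~\ref{sec:kzeros} and, independently, to the East model in Section~\ref{sec:east}.

\section{Models and notation}\label{sec:models}

Fix $q\in(0,1)$ and set $p=1-q$. Let $\mu$ be the product measure on $\{0,1\}^{\Z^d}$ under which each site is empty (has value $0$) with probability $q$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. For a finite set $V$, we denote by $\mu_Vf$ and $\Var_Vf$ the mean and variance of $f$ with respect to the variables in $V$, the others being fixed. We write
\[
\bar\eta_x=1-\eta_x,\qquad \theta_yf(\eta)=f(\eta_{y+\cdot}).
\]

The constraint $c_x(\eta)\in\{0,1\}$ is one of the following. Neither depends on $\eta_x$.
\begin{itemize}
\item In the \emph{$k$-zeros model}, with $k,d\geq1$, $c_x=1$ if and only if at least $k$ sites $y$ with $0<\|y-x\|_1\leq k$ are empty. The FA-1f model is the case $k=1$.
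\item In the \emph{East model}, $d=1$ and $c_x=\bar\eta_{x+1}$.
\end{itemize}
The environment $\omega(t)$ starts from $\mu$ and has generator $\cL_Ef=\sum_xc_x(\mu_xf-f)$. By the standard construction of spin systems, $\cL_E$ is self-adjoint in $L^2(\mu)$ and local functions form a core [\citet{L}, Chapters I and IV]. The Dirichlet form is
\[
\cD(f)=-\mu(f\cL_Ef)=\sum_x\cD_x(f),\qquad
\cD_x(f)=\mu\bigl(c_x(f-\mu_xf)^2\bigr)=\mu(c_x\Var_xf).
\]
Note that $\sqrt{\cD}$ is a translation invariant seminorm. The spectral gap is
\[
\gap=\inf\bigl\{\cD(f)/\Var_\mu(f):f\text{ local and nonconstant}\bigr\}.
\]
The choice $f=\eta_0$ shows that $\gap\leq1$.

The tracer $X_t$ starts at the origin and jumps from $x$ to a nearest neighbor $y$ at rate $\bar\omega_x(t)\bar\omega_y(t)$. The environment seen from the tracer, $\eta(t)=\omega(t)_{X_t+\cdot}$, is reversible with respect to $\mu$ and has generator
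\[
\cL f=\cL_Ef+\sum_{i=1}^d\sum_{y=\pm e_i}\bar\eta_0\bar\eta_y(\theta_yf-f).
\]
Since $\cL-\cL_E$ is bounded, local functions are also a core for $\cL$. The diffusion matrix is the symmetric matrix defined by
\begin{equation}\label{eq:defD}
u\cdot Du=\lim_{t\to\infty}\frac1{2t}\E\bigl[(u\cdot X_t)^2\bigr],\qquad u\in\R^d.
\end{equation}
The existence of the limit is part of Lemma~\ref{lem:var}. The matrix $2D$ is also the covariance of the Brownian scaling limit of the tracer [\citet{B}, Proposition~3.1], a fact we do not use.

\section{Main results}\label{sec:results}

The three statements below hold for every $q\in(0,1)$. They are Proposition~3.2 and Theorems~3.3 and~3.4 of \citet{B}, with an explicit lower constant in the second and an explicit exponent in the third.

\begin{prop}\label{prop:easy}
In both models, for all $u\in\R^d$,
\[
\frac{\gap}{4d+\gap}\,q^2\|u\|_2^2\leq u\cdot Du\leq q^2\|u\|_2^2 .
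\]
\end{prop}

\begin{theorem}\label{th:kzeros}
Fix $k,d\geq1$. There is a constant $C<\infty$, independent of $q$, such that in the $k$-zeros model on $\Z^d$, for all $u\in\R^d$,
\[
\tfrac13\,q^{k+1}\|u\|_2^2\leq u\cdot Du\leq Cq^{k+1}\|u\|_2^2 .
\]
\end{theorem}

\begin{theorem}\label{th:east}
There is an absolute constant $C<\infty$ such that in the East model
\[
\tfrac15\,q^2\gap\leq D\leq Cq^{-2}\gap .
\]
\end{theorem}

\begin{rem}
In the East model $\log(1/\gap)\sim(\log q)^2/(2\log2)$ as $q\to0$ [\citet{AD}, \citet{CMRT}]. Theorem~\ref{th:east} therefore gives $\log D/\log\gap\to1$, which excludes a fractional Stokes--Einstein relation. These asymptotics play no role in the proofs.
\end{rem}

\section{Variational formula and nondegeneracy}\label{sec:var}

Given $u\in\R^d$ and a local function $f$, define the jump terms
\[
J_i(f)=\mu\bigl(\bar\eta_0\bar\eta_{e_i}(u_i+\theta_{e_i}f-f)^2\bigr),\qquad 1\leq i\leq d.
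\]
We recall the classical derivation of the formula from which all our bounds follow.

\begin{lemma}\label{lem:var}
The limit \eqref{eq:defD} exists, and
\begin{equation}\label{eq:var}
u\cdot Du=\inf_{f\ \mathrm{local}}\Bigl\{\cD(f)+\sum_{i=1}^dJ_i(f)\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $j_u=\bar\eta_0\sum_iu_i(\bar\eta_{e_i}-\bar\eta_{-e_i})$ and $I_t=\int_0^tj_u(\eta(s))\,ds$. Then $u\cdot X_t-I_t$ is a martingale with second moment $2q^2\|u\|_2^2\,t$. By reversibility, $(\eta(t-s),X_{t-s}-X_t)_{s\leq t}$ is distributed as $(\eta(s),X_s)_{s\leq t}$. This reversal changes the sign of $X_t$ and preserves $I_t$, so the two are orthogonal. Hence
\[
\frac1{2t}\E\bigl[(u\cdot X_t)^2\bigr]=q^2\|u\|_2^2-\frac1{2t}\E[I_t^2]
=q^2\|u\|_2^2-\int_0^t\Bigl(1-\frac st\Bigr)\mu(j_ue^{s\cL}j_u)\,ds .
\]
By monotone convergence and the spectral theorem, the integral tends to
\[
\int_0^\infty\mu(j_ue^{s\cL}j_u)\,ds=\sup_{f\ \mathrm{local}}\bigl\{2\mu(j_uf)+\mu(f\cL f)\bigr\}.
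\]
To conclude, expand the squares in the $J_i$ and use the translation invariance of $\mu$:
\[
\cD(f)+\sum_iJ_i(f)=q^2\|u\|_2^2-2\mu(j_uf)-\mu(f\cL f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:easy}]
For the upper bound, take $f=0$ in \eqref{eq:var}. For the lower bound we may assume $\gap>0$. For any local $f$,
\[
q|u_i|=\|\bar\eta_0\bar\eta_{e_i}u_i\|\leq\sqrt{J_i(f)}+\|\theta_{e_i}f-f\|\leq\sqrt{J_i(f)}+2\sqrt{\cD(f)/\gap}.
\]
The Cauchy--Schwarz inequality gives $q^2u_i^2\leq(1+4d/\gap)\bigl(J_i(f)+\cD(f)/d\bigr)$. Sum over $i$ and take the infimum over $f$.
\end{proof}

\section{Order of $D$ in the $k$-zeros model}\label{sec:kzeros}

\subsection{Lower bound in Theorem~\ref{th:kzeros}}

A row of $k$ zeros carries the tracer one step forward in three moves: a zero is created in front, the tracer jumps, and the zero at the back is removed. We average $f$ along this cycle. This amounts to testing against a flow, as in Thomson's principle; see \citet{Sh} for that approach to bulk diffusion coefficients.

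Fix a local function $f$ and a direction $i$. Let $S=\{0,e_i,\ldots,(k-1)e_i\}$, and let $a$, $a_+$ and $a_-$ be the means of $f$ under $\mu$ conditioned on the emptiness of $S$, of $S\cup\{ke_i\}$ and of $S\cup\{-e_i\}$, respectively. The last two events have probability $q^{k+1}$.

When $S$ is empty, the constraints at $ke_i$ and $-e_i$ hold. When $S\cup\{ke_i\}$ is empty, $\bar\eta_0\bar\eta_{e_i}=1$, and the mean of $\theta_{e_i}f$ given this event is $a_-$. Restricting each expectation to the relevant event and applying Jensen's inequality, we get
\begin{align*}
\cD_{ke_i}(f)&\geq q^{k+1}(a_+-a)^2,\\
J_i(f)&\geq q^{k+1}(u_i+a_--a_+)^2,\\
\cD_{-e_i}(f)&\geq q^{k+1}(a-a_-)^2 .
\end{align*}
The three numbers being squared add up to $u_i$, so
\[
\cD_{ke_i}(f)+J_i(f)+\cD_{-e_i}(f)\geq\tfrac13\,q^{k+1}u_i^2 .
\]
The $2d$ sites $ke_i$, $-e_i$ are distinct. Summing over $i$ and using \eqref{eq:var} gives the lower bound.\qed

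\subsection{Upper bound in Theorem~\ref{th:kzeros}}

Let $K(\eta)$ be the nearest neighbor cluster of zeros containing the origin, with $K=\varnothing$ if $\eta_0=1$. We use a truncation of the test function of \citet{B}:
\[
f=\max_{x\in K}u\cdot x\quad\text{if }1\leq|K|\leq k,\qquad f=0\quad\text{otherwise}.
\]
Let $B=\{x:\|x\|_1\leq k\}$ and $b=|B|$. A connected set of at most $k+1$ sites containing the origin lies in $B$. Hence $f$ depends only on the sites of $B$, we have $0\leq f\leq k\|u\|_2$, and $|K|>k$ forces $k+1$ zeros in $B$.

If $\eta_0=\eta_{e_i}=0$, then $K(\eta_{e_i+\cdot})=K(\eta)-e_i$. In that case $u_i+\theta_{e_i}f-f$ equals $0$ if $|K|\leq k$, and $u_i$ otherwise. Thus
\[
J_i(f)\leq u_i^2\,\mu(|K|>k)\leq2^bq^{k+1}u_i^2 .
\]
Moreover $\mu(c_x)\leq2^bq^k$ and $\Var_xf\leq qk^2\|u\|_2^2$, so $\cD(f)\leq bk^22^bq^{k+1}\|u\|_2^2$. By \eqref{eq:var}, the upper bound holds with $C=2^b(1+bk^2)$.\qed

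\section{In the East model, $D\leq Cq^{-2}\gap$}\label{sec:east}

Consider the East chain on $\Lambda_n=\{0,\ldots,n-1\}$ with a zero frozen at $n$, so that the site $n-1$ is unconstrained. Denote its generator, Dirichlet form and spectral gap by $\cL_n$, $\cE_n$ and $\gamma_n$. The chain is irreducible, because the sites can be emptied from right to left and every flip can be undone. For $m\leq n$ its last $m$ sites evolve as the chain of length $m$, so $\gamma_n\leq\gamma_m$.

The main estimate bounds $D$ by any of these finite volume gaps.

\begin{prop}\label{prop:main}
For every $n\geq1$, we have $D\leq16\,n^2p^{-4n}\gamma_n$.
\end{prop}

We first prove two lemmas. One tells us which $n$ to choose, and the other provides the building block of the test function.

\begin{lemma}\label{lem:gap}
If $n=2\lceil3/q\rceil$, then $\gamma_n\leq8\gap$.
\end{lemma}

\begin{proof}
Let $\ell=n/2$ and $B_i=\{i\ell,\ldots,(i+1)\ell-1\}$ for $i\in\Z$. Let $\chi_i$ be the indicator that $B_{i+1}$ contains a zero, so that $\mu(1-\chi_i)=p^\ell\leq e^{-3}<1/16$. Following the martingale method of \citet{MT}, we first show that for local $f$,
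\begin{equation}\label{eq:block}
\Var_\mu(f)\leq4\sum_i\mu(\chi_i\Var_{B_i}f).
\end{equation}

Let $E_i$ be the conditional expectation given the blocks $B_j$, $j\leq i$, and let $\Delta_i=E_if-E_{i-1}f$. Finitely many $\Delta_i$ are nonzero, and $\Var_\mu(f)=\sum_i\|\Delta_i\|^2$. The orthogonal projection $\Pi_i=\mathrm{Id}-\mu_{B_i}$ satisfies
\[
E_i\Pi_if=\Delta_i,\qquad E_{i+1}\Pi_if=\Pi_iE_{i+1}f=\Pi_i(\Delta_i+\Delta_{i+1}).
\]
Since $\chi_i$ depends only on $B_{i+1}$, it follows that
\[
\Delta_i=E_i(\chi_i\Pi_if)+E_i\bigl((1-\chi_i)\Pi_i(\Delta_i+\Delta_{i+1})\bigr).
\]
Apply the conditional Cauchy--Schwarz inequality to the last term. As $E_i(1-\chi_i)<1/16$,
\[
\|\Delta_i\|\leq\|\chi_i\Pi_if\|+\tfrac14\|\Delta_i\|+\tfrac14\|\Delta_{i+1}\| .
\]
The triangle inequality in $\ell^2(\Z)$ now gives $\frac12\sqrt{\Var_\mu(f)}\leq(\sum_i\|\chi_i\Pi_if\|^2)^{1/2}$, which is \eqref{eq:block}.

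Next, for $z\in B_{i+1}$, let $A_z$ be the event that $z$ is the rightmost zero of $B_{i+1}$, and let $V=\{i\ell,\ldots,z-1\}$. Then $B_i\subset V\subset B_i\cup B_{i+1}$. The event $A_z$ does not depend on the sites of $V$, and it provides a zero at the right boundary of $V$. Since $|V|\leq n$, the Poincar\'e inequality in $V$ yields
\[
\mu(1_{A_z}\Var_{B_i}f)\leq\mu(1_{A_z}\Var_Vf)\leq\gamma_n^{-1}\sum_{x\in B_i\cup B_{i+1}}\mu(1_{A_z}c_x\Var_xf).
\]
Sum over $z$, using $\sum_z1_{A_z}=\chi_i\leq1$, and then over $i$. Each site $x$ is counted twice, so \eqref{eq:block} gives $\Var_\mu(f)\leq8\gamma_n^{-1}\cD(f)$.
\end{proof}

Let $\one$ denote the configuration on $\Lambda_n$ with no zero.

\begin{lemma}\label{lem:barrier}
For every $n\geq1$, there is a function $g:\{0,1\}^{\Lambda_n}\to[0,1]$ such that
\[
g(\eta)=0\ \text{ if }\eta_0=0,\qquad g(\one)=1,\qquad\cE_n(g)\leq\gamma_n .
\]
\end{lemma}

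\begin{proof}
Give each site a Poisson clock of rate one, and each ring an independent coin equal to $0$ with probability $q$ and to $1$ otherwise. A ring is legal if the constraint holds, and the site then takes the value of the coin. Run the chain from all initial configurations with the same clocks and coins. Let $\xi$ be the copy started from $\one$, and $\tau$ the first time at which $\xi_0=0$.

In a unit time interval, with probability $(q/e)^n/n!$, the clocks ring exactly once each, from right to left, and all the coins are $0$. This empties $\Lambda_n$, so
\begin{equation}\label{eq:crude}
\E[\tau]\leq n!\,(e/q)^n<\infty .
\end{equation}

As observed in \citet{CFM14}, from the first ring at $x$ that is legal for $\xi$ onwards, all copies agree on $\{x,\ldots,n-1\}$. This is clear for $x=n-1$. For $x<n-1$, such a ring requires $\xi_{x+1}=0$, hence an earlier legal ring at $x+1$. By descending induction, the copies already agree to the right of $x$ and always will. This ring is therefore legal for all of them, and each later ring at $x$ is legal for all or for none, which proves the assertion. In particular, all copies coincide from time $\tau$ on.

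We draw two consequences. First, let $v(\eta)$ be the mean hitting time of $\{\eta_0=0\}$ starting from $\eta$. Every copy is in this set at time $\tau$, so
\[
0\leq v\leq v(\one)=\E[\tau].
\]
Second, let $\phi$ be a nonconstant function with $\cL_n\phi=-\gamma_n\phi$. Comparing the copies started from a maximizer and from a minimizer of $\phi$, we find
\[
e^{-\gamma_nt}(\max\phi-\min\phi)\leq(\max\phi-\min\phi)\,\PP(\tau>t).
\]
Integrating over $t$ gives
\begin{equation}\label{eq:hit}
\E[\tau]\geq1/\gamma_n .
\end{equation}

Finally, $v=0$ on $\{\eta_0=0\}$ and $-\cL_nv=1$ elsewhere, so $\cE_n(v)=-\mu(v\cL_nv)=\mu(v)\leq\E[\tau]$. The function $g=v/\E[\tau]$ thus satisfies $\cE_n(g)\leq1/\E[\tau]\leq\gamma_n$, and it has the other required properties.
\end{proof}

To motivate the test function, put a wall at each site $x$ with probability $\theta_xg$. No wall stands on an empty site, so a jump of the tracer never crosses one. The position of the next wall to the right then follows the tracer on large scales, while changing only through the slow dynamics of the environment. We use the mean distance to that wall, keeping only the walls in one residue class modulo $n$ to gain independence, and averaging over the classes. For $n=1$ we have $g=\eta_0$, and this is the function used by \citet{B} for the one-dimensional $k$-zeros model.

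\begin{proof}[Proof of Proposition~\ref{prop:main}]
Regard the function $g$ of Lemma~\ref{lem:barrier} as a local function on $\{0,1\}^\Z$, and set
\[
\pi_j=\prod_{i=0}^{j-1}\theta_{in}(1-g),\qquad f_N=\sum_{j=1}^N\sum_{x=0}^{n-1}\theta_x\pi_j .
\]
Let $\rho=\|1-g\|$. Since $0\leq g\leq1$ and $g(\one)=1$, we have $\rho\leq\sqrt{1-p^n}\leq1-p^n/2$. The factors of $\pi_j$ depend on the disjoint intervals $\Lambda_n+in$, so they are independent and $\|\pi_j\|=\rho^j$. We insert $f_N$ in \eqref{eq:var}, with $u=1$.

Consider first the jump term. If $\eta_0=0$, then $g=0$, so $\pi_1=1$ and $\pi_{j+1}=(1-g)\theta_n\pi_j=\theta_n\pi_j$. On this event both sums telescope:
\[
1+\theta_1f_N-f_N=1+\sum_{j=1}^N(\theta_n\pi_j-\pi_j)=\pi_{N+1}.
\]
Hence $J_1(f_N)\leq\rho^{2N+2}$, which tends to $0$ as $N\to\infty$.

We turn to the Dirichlet form. A flip in $\Lambda_n+in$ affects only the $i$th factor of $\pi_j$. Bounding the constraint at the last site of each interval by $1$ and using independence, we get
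\[
\cD(\pi_j)\leq j\rho^{2(j-1)}\cE_n(g)\leq j^2\rho^{2(j-1)}\gamma_n .
\]
Since $\sqrt{\cD}$ is a translation invariant seminorm,
\[
\sqrt{\cD(f_N)}\leq n\sqrt{\gamma_n}\sum_{j\geq1}j\rho^{j-1}=\frac{n\sqrt{\gamma_n}}{(1-\rho)^2}\leq4np^{-2n}\sqrt{\gamma_n}.
\]
Now let $N\to\infty$ in the inequality $D\leq\cD(f_N)+J_1(f_N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:east}]
The lower bound follows from Proposition~\ref{prop:easy} and $\gap\leq1$. For the upper bound, take $n=2\lceil3/q\rceil\leq8/q$.

If $q\leq1/2$, then $p\geq4^{-q}$, so $p^{-4n}\leq4^{32}$. Proposition~\ref{prop:main} and Lemma~\ref{lem:gap} give
\[
D\leq128\,n^2p^{-4n}\gap\leq Cq^{-2}\gap .
\]

If $q>1/2$, then $n\leq12$, and Lemma~\ref{lem:gap}, \eqref{eq:crude} and \eqref{eq:hit} bound $\gap$ below by a positive absolute constant. Since $D\leq q^2\leq1$, the upper bound holds in this range too.
\end{proof}

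\end{document}
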